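\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}_{\mathfrak{p}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Nilpotent cones of arbitrary symmetric spaces and small affine Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every involution and every diagram automorphism of a simple group, we determine the twisted affine Schubert varieties that are mapped into the nilpotent cone. This extends theorems of Achar--Henderson and Hong--Korkeathikhun. The proof is uniform, and the result holds in every characteristic not dividing the order of the automorphism. For an automorphism of any finite order, we determine the Schubert varieties without nonconstant invariant functions on the opposite cell. We also show that small Schubert varieties attached to a nontrivial diagram automorphism have finitely many orbits under the fixed-point group.
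\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply-connected simple algebraic group over $\C$ with Lie algebra $\g$. Let $\mathrm{Gr}_G=G(\mathcal K)/G(\mathcal O)$ be its affine Grassmannian, where $\mathcal K=\C((t))$ and $\mathcal O=\C[[t]]$, and let $e_0$ be the base point. In type $A$, Lusztig \cite{Lu} realized the nilpotent cone as an open subset of a Schubert variety. For general $G$, Achar--Henderson \cite{AH} studied the map sending a point $1+xt^{-1}+\cdots$ of the opposite open cell to $x\in\g$. They proved that a spherical Schubert cell has nilpotent image exactly when its coweight is small in the sense of Broer \cite{Br}.

Hong--Korkeathikhun \cite[Theorem 1.1]{HK} obtained a twisted version for the diagram involutions in types $A$ and $D$. It concerns the three families of symmetric pairs
\[
(\mathfrak{sl}_{2\ell+1},\mathfrak{so}_{2\ell+1}),\qquad(\mathfrak{sl}_{2\ell},\mathfrak{sp}_{2\ell}),\qquad(\mathfrak{so}_{2\ell+2},\mathfrak{so}_{2\ell+1}).
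\]
The proofs in \cite{AH,HK} treat each type separately. For the diagram involution of $E_6$ and for triality, smallness is shown to be necessary in \cite{HK}. Sufficiency was known for the quasi-minuscule weight, by Haines--Richarz \cite{HR} and Haines--Louren\c{c}o--Richarz \cite[Appendix C]{HLR}.

In this paper, $\sigma$ is an automorphism of $G$ of arbitrary finite order $m\geq1$. Fix a primitive $m$-th root of unity $\epsilon$, and let $\sigma$ act on $\mathcal K$ by $t\mapsto\epsilon t$. Put $K=G^\sigma$, let $\p\subset\g$ be the $\epsilon$-eigenspace, and let $\N$ be the set of nilpotent elements of $\p$. Set $\Gr=G(\mathcal K)^\sigma/G(\mathcal O)^\sigma$. The coefficient of $t^{-1}$ gives a map $\pi:\Gr_0^-\to\p$ on the opposite open cell.

Let $S$ be a maximal torus of $K$. Its fixed points in $\Gr$ are indexed by the orbit $\Omega\subset X_*(S)$ of $0$ under an affine Weyl group, and $\Omega$ carries the Bruhat order $\leq$. The $G(\mathcal O)^\sigma$-orbits $\Gr_\lambda$ are indexed by the set $\Omega^+$ of elements that are dominant for $K$. Write
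\[
\M_\lambda=\Gr_\lambda\cap\Gr_0^-,\qquad \overline{\M}_\lambda=\overline{\Gr}_\lambda\cap\Gr_0^- .
\]

We call $\sigma$ \emph{orthogonal} if $\p$ is nonzero and has a nondegenerate $K$-invariant quadratic form $q$. Every $\sigma$ of order at most $2$ is orthogonal, by the Killing form. So is triality, for which $\p$ is the $7$-dimensional representation of $G_2$. For orthogonal $\sigma$, we call $\lambda\in\Omega^+$ \emph{small} if
\[
\lambda\not\geq 2\beta^\vee\quad\text{for every highest weight $\beta$ of the $K$-module $\p$.}
\]
There are at most two such $\beta$. For a diagram automorphism this is the notion used in \cite{AH,HK}. Our main result is as follows.

\begin{theorem}\label{main}
Let $\sigma$ be orthogonal, for instance any involution or any diagram automorphism. For $\lambda\in\Omega^+$, the following are equivalent.
\begin{enumerate}
\item $\lambda$ is small.
\item $\pi(\M_\lambda)\subset\N$.
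\item $q\circ\pi$ vanishes on $\M_\lambda$.
\item Every $K$-invariant regular function on $\overline{\M}_\lambda$ is constant.
\end{enumerate}
\end{theorem}

Thus the theorem of Hong--Korkeathikhun extends to every symmetric space of a simple group, and to triality. For most involutions the parahoric subgroup $G(\mathcal O)^\sigma$ is not special, and $\leq$ is not the dominance order of a dual group. For involutions and diagram automorphisms, (1), (2) and (4) remain equivalent in every characteristic $p\nmid m$ (Theorem \ref{charp}). In particular, the assumption $p\geq5$ made in \cite{HK} for type $A_{2\ell-1}$ is not needed for the nilpotency criterion.

We deduce Theorem \ref{main} from a result with no hypothesis on $\sigma$. A \emph{closed chain} is a nonempty sequence $\mu_1>\dots>\mu_n>0$ in $\Omega$ for which there are real numbers $c_1,\dots,c_n>0$ such that all the partial sums
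\[
z_k=c_1\mu_1+\dots+c_k\mu_k
\]
are dominant for $K$, and $z_n=0$.

\begin{theorem}\label{general}
Let $\sigma$ have any finite order, and let $\lambda\in\Omega^+$. Then $\C[\overline{\M}_\lambda]^K=\C$ if and only if there is no closed chain with $\mu_1\leq\lambda$. In this case $\pi(\M_\lambda)\subset\N$.
\end{theorem}

The proof uses Littelmann's path model \cite{Li1,Li2}. For inner automorphisms of $\SL_n$ with $\p\neq\N$, the absence of closed chains is also necessary for $\pi(\M_\lambda)\subset\N$ (Theorem \ref{typeA}). This fails for an automorphism of $\Sp_6$ of order $3$ (Example \ref{counter}). We do not obtain a necessary and sufficient condition for $\pi(\M_\lambda)\subset\N$ that covers all non-orthogonal $\sigma$.

In \cite[Sections 4.2 and 4.3]{HK} it was left open whether $K$ has finitely many orbits on $\M_\lambda$ for small $\lambda$, in types $A_{2\ell-1}$ and $D_{\ell+1}$. In Section \ref{applications} we prove a stronger statement in all types.

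\begin{theorem}\label{finite}
Let $\sigma$ be a diagram automorphism of order $2$ or $3$. If $\lambda$ is small, then $K$ has finitely many orbits on the whole Schubert variety $\overline{\Gr}_\lambda$. Otherwise it has infinitely many orbits on $\M_\lambda$.
\end{theorem}

For $\sigma=1$, the finiteness holds on $\M_\lambda$ but can fail on $\Gr_\lambda$, see \cite[Theorem 1.2 and Section 3]{AH}. We also compute $\pi(\M_\lambda)$ for all small $\lambda$ in the two exceptional twisted types, which completes the table of \cite[Theorem 4.2]{HK}.

\section{Notation and Preliminaries}

\subsection{Root datum}
The group $K$ is connected and reductive \cite{St}. Let $\g_j$ be the $\epsilon^j$-eigenspace of $\sigma$, so that $\g_0=\fk$ is the Lie algebra of $K$ and $\g_1=\p$. By \cite[Chapter 8]{Ka}, the loop algebra
\[
\g[t,t^{-1}]^\sigma=\bigoplus_{j\in\mathbb Z}\g_j\,t^{-j}
\]
is the derived algebra of an affine Kac--Moody algebra $\hat\g$, modulo its center. The Chevalley generators can be chosen to be $S$-weight vectors, homogeneous in $t$, with the negative generators $f_i$ $(i\in I)$ of degrees $-m_i\leq0$. The proper subset $J=\{i\in I\mid m_i=0\}$ indexes the simple roots of $K$. The words dominant and antidominant, applied to $X_*(S)_{\mathbb R}$, refer to these roots.

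A root of $\hat\g$ with root vector $xt^n$, where $x$ has $S$-weight $a$, is regarded as the affine function $a+n$ on $X_*(S)_{\mathbb R}$. We write the simple roots as
\[
\alpha_i=m_i-\beta_i,\qquad \beta_i\in X^*(S).
\]
Omitting any one of the $\beta_i$ leaves a basis of $X^*(S)_{\mathbb R}$. The linear combinations of the $\alpha_i$ that are constant functions are the multiples of the null root $\delta$, and every $\alpha_i$ occurs in $\delta$.

The affine Weyl group $W$ is generated by the reflections $s_i$ in the hyperplanes $\alpha_i=0$. The origin lies in the closed fundamental alcove, and its stabilizer is the Weyl group $W_J$ of $K$. Let $w_J$ be the longest element of $W_J$. We give $\Omega=W\cdot0\cong W/W_J$ the Bruhat order, whose least element is $0$. For $\mu,\nu\in\Omega$ we use the following standard facts.
\begin{enumerate}
\item[(B1)] Each $\alpha_i(\mu)$ is an integer. If $\mu\neq0$, then $\alpha_i(\mu)<0$ for some $i$.
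\item[(B2)] If $\nu\leq\mu$ and $\alpha_i(\mu)\leq0$, then $s_i\nu\leq\mu$.
\item[(B3)] If $\nu\leq\mu$ and $\alpha_i(\nu)\geq0$, then $\nu\leq s_i\mu$.
\end{enumerate}
Since $s_i\mu<\mu$ exactly when $\alpha_i(\mu)<0$, the last two are forms of the lifting property \cite[Chapter 2]{BB}.

\subsection{Twisted affine Schubert varieties}
The space $\Gr$ is the partial flag variety of $\hat\g$ attached to $J$, see \cite[Sections 8 and 9]{PR}. We refer to \cite[Chapter 7]{Ku} for the facts recalled here. The fixed point indexed by $\mu\in\Omega$ is $e_\mu=t^{-\mu}e_0\in\mathrm{Gr}_G$. Let $Y_\mu$ be the closure of its Iwahori orbit. For $\lambda\in\Omega^+$,
\[
\overline{\Gr}_\lambda=K\cdot Y_\lambda=Y_{w_J\lambda}=\bigsqcup_{\mu\in\Omega^+,\ \mu\leq\lambda}\Gr_\mu .
\]

Let $G(\C[t^{-1}])_0$ be the kernel of evaluation at $t^{-1}=0$. We identify $\Gr_0^-$ with the group $G(\C[t^{-1}])_0^\sigma$ through $g\mapsto ge_0$. Then $K$ acts by conjugation, and $\pi$ is a $K$-equivariant group homomorphism. The variety $\overline{\M}_\lambda$ is affine and irreducible, and $\M_\lambda$ is dense in it.

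Put $y_i(a)=\exp(af_i)$. Then
\begin{equation}\label{step}
y_i(a)\,Y_\mu\subset Y_{\max(\mu,\,s_i\mu)}.
\end{equation}
Let $s_{i_1}\cdots s_{i_r}$ be a reduced word for the shortest element of $W$ sending $0$ to $\mu$. By the Bott--Samelson resolution, the points $y_{i_1}(a_1)\cdots y_{i_r}(a_r)e_0$ form a dense subset of $Y_\mu$. Moving the factors that lie in $K$ to the right, we see that these points are the following elements of $\Gr_0^-$:
\begin{equation}\label{dense}
g=\prod_{k:\ i_k\notin J}\exp\bigl(a_k\Ad(l_k)f_{i_k}\bigr),\qquad l_k=\prod_{h<k,\ i_h\in J}y_{i_h}(a_h)\in K.
\end{equation}

Call $g\in\Gr_0^-$ \emph{unstable} if $\lim_{s\to0}\nu(s)g\nu(s)^{-1}=1$ for some cocharacter $\nu$ of $K$. By the Hilbert--Mumford criterion, the unstable points of $\overline{\M}_\lambda$ form a closed subset, which is everything if and only if $\C[\overline{\M}_\lambda]^K=\C$. If $g$ is unstable, then $\nu$ contracts $\pi(g)$ to $0$, so $\pi(g)$ is nilpotent.

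\subsection{Small elements}
For $i\notin J$, let $\gamma_i=\beta_i^\vee$ be the coroot of $\beta_i$. It is dominant, and $s_i(\mu)=\mu+\alpha_i(\mu)\gamma_i$.

\begin{lemma}\label{dual}
Let $\sigma$ be orthogonal. Then $m_i=1$ for all $i\notin J$, and the $\beta_i$ with $i\notin J$ are the highest weights of $\p$. There is an involution $i\mapsto i^*$ of $I\setminus J$ such that $w_J\beta_{i^*}=-\beta_i$. For each $i\notin J$ we have $I\setminus J=\{i,i^*\}$ and
\begin{equation}\label{three}
s_i(0)=\gamma_i,\qquad w_J\gamma_{i^*}=-\gamma_i,\qquad s_i(-\gamma_i)=2\gamma_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $I_1=\{i\mid m_i=1\}$. The $\fk$-module $\p t^{-1}$ is generated by the $f_i$ with $i\in I_1$. These are highest weight vectors, of the distinct weights $\beta_i$. Since $\p$ is nonzero and self-dual, $I_1$ is nonempty and has an involution with $w_J\beta_{i^*}=-\beta_i$.

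For $i\in I_1$, the function $\alpha_i+w_J\alpha_{i^*}$ is the constant $2$, hence a positive multiple of $\delta$. It involves only the simple roots indexed by $J\cup\{i,i^*\}$, so this set is $I$. Finally, \eqref{three} follows from $\alpha_i(0)=1$ and $\alpha_i(-\gamma_i)=3$.
\end{proof}

In particular $2\gamma_i\in\Omega^+$, and $\lambda$ is small if and only if $\lambda\not\geq2\gamma_i$ for all $i\notin J$.

\begin{remark}\label{compare}
Let $\sigma\neq1$ be a diagram automorphism, with pinned maximal torus $T$. In \cite{HK}, the cells are indexed by the dominant elements of $X_*(T)_\sigma$, which is the weight lattice of the group $H=(\check G)^\sigma$. The norm map $\bar\lambda\mapsto\sum_{j=0}^{m-1}\sigma^j\lambda$ identifies $X_*(T)_\sigma$ with $\Omega$. It matches the labels of the cells, since $w_J=-1$. On dominant elements it matches the dominance order of $H$ with $\leq$, both being the closure order. The set $I\setminus J$ has one element $i$, and $\gamma_i$ corresponds to the highest short root of $H$. So the two definitions of smallness agree. For $\sigma=1$ our labels differ from those of \cite{AH} by $-w_J$, which preserves smallness.
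\end{remark}

The next lemma extends the $\SL_2$ calculations of \cite[Lemma 3.3]{AH} and \cite[Section 2.2]{HK}.

\begin{lemma}\label{notsmall}
Let $\sigma$ be orthogonal and $i\notin J$. There is $g\in\overline{\M}_{2\gamma_i}$ with $\pi(g)=X+X'$, where $X,X'\in\p$ are nonzero vectors of weights $\beta_i$ and $-\beta_i$. In particular $q(\pi(g))\neq0$.
\end{lemma}

\begin{proof}
Let $\dot w\in K$ represent $w_J$, and put $g=y_i(1)\,\dot w\,y_{i^*}(1)\,\dot w^{-1}$. By \eqref{step} and \eqref{three},
\[
\dot w\,y_{i^*}(1)e_0\in\overline{\Gr}_{\gamma_{i^*}}=Y_{-\gamma_i},\qquad\text{hence}\qquad ge_0\in Y_{2\gamma_i}.
\]
We have $\pi(g)=X+X'$ with $X=tf_i$ and $X'=t\Ad(\dot w)f_{i^*}$. The weight spaces of $\p$ of weights $\pm\beta_i$ correspond to real root spaces of $\hat\g$, so they are lines. They are isotropic and dual to each other under $q$. Hence $q(X+X')\neq0$.
\end{proof}

\section{Invariant functions on Schubert varieties}

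In this section $\sigma$ has any finite order, and we prove Theorem \ref{general}. Fix $\lambda\in\Omega^+$.

Let $\Lambda$ be a dominant integral weight of $\hat\g$ with stabilizer $W_J$. For $\mu=w(0)\in\Omega$, put $\Lambda_\mu=w\Lambda$. Let $V(\Lambda)$ be the irreducible module of highest weight $\Lambda$. Let $D(\Lambda)\subset V(\Lambda)$ be the Demazure module of extremal weight $\Lambda_{w_J\lambda}$. It is the linear span of the cone over the image of $\overline{\Gr}_\lambda$ in $\mathbb P(V(\Lambda))$. It is stable under the standard Levi subalgebra $\mathfrak l\subset\hat\g$ attached to $J$.

We recall the path model from \cite{Li1}. A \emph{Lakshmibai--Seshadri path}, or LS path, of shape $\Lambda$ consists of a chain $\mu_1>\dots>\mu_n$ in $\Omega$ and rational numbers $0=b_0<b_1<\dots<b_n=1$. For $0<k<n$, one requires a saturated chain from $\mu_k$ to $\mu_{k+1}$ in which each covering $\kappa>s_\alpha\kappa$ satisfies
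\begin{equation}\label{integral}
b_k\langle\Lambda_\kappa,\alpha^\vee\rangle\in\mathbb Z.
\end{equation}
The vertices of the path are $\eta_k=\sum_{h\leq k}(b_h-b_{h-1})\Lambda_{\mu_h}$. The path is \emph{$J$-dominant} if $\langle\eta_k,\alpha_j^\vee\rangle\geq0$ for all $k$ and all $j\in J$.

\begin{prop}[Littelmann]\label{paths}
The $\mathfrak l$-module $D(\Lambda)$ is a direct sum of irreducible modules indexed by the $J$-dominant LS paths of shape $\Lambda$ with $\mu_1\leq w_J\lambda$. The summand indexed by a path has highest weight $\eta_n$.
\end{prop}

\begin{proof}
By \cite[Section 5]{Li1} and the Demazure character formula \cite[Section 8.2]{Ku}, the character of $D(\Lambda)$ is the sum of $e^{\eta_n}$ over all LS paths of shape $\Lambda$ with $\mu_1\leq w_J\lambda$. The root operators for $j\in J$ either preserve $\mu_1$ or replace it by $s_j\mu_1$. By (B2), this set of paths is therefore a union of connected components for these operators. By the restriction rule \cite{Li1,Li2}, each component contains exactly one $J$-dominant path, and has the character of the corresponding irreducible $\mathfrak l$-module.
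\end{proof}

Condition \eqref{integral} becomes automatic when $\Lambda$ is replaced by a sufficiently divisible multiple. This familiar feature of the model (see for example \cite{Ch}) is what reduces the question to the Bruhat order.

\begin{proof}[Proof of Theorem \ref{general}]
Let $(\cdot|\cdot)$ be the standard invariant form on weights of $\hat\g$. Choose $N>0$ and an integral weight $\Lambda$ with $(\Lambda|\alpha_i)=Nm_i$ for all $i\in I$. Then $\Lambda$ is dominant with stabilizer $W_J$, and $(\Lambda|\alpha)=N\alpha(0)$ for every root $\alpha$. By $W$-invariance, $(\Lambda_\mu|\alpha)=N\alpha(\mu)$. Hence
\begin{equation}\label{dictionary}
(\Lambda_\mu-\Lambda\,|\,\alpha_i)=-N\beta_i(\mu)\qquad(\mu\in\Omega,\ i\in I).
\end{equation}

Embed $\overline{\Gr}_\lambda$ in $\mathbb P(D(\Lambda))$. The module $D(d\Lambda)$ is spanned by the $d$-th tensor powers of the vectors in the cone over $\overline{\Gr}_\lambda$. So the homogeneous coordinate ring is $\bigoplus_dD(d\Lambda)^*$. The open subset $\overline{\M}_\lambda$ is the nonvanishing locus of the highest weight coordinate $\phi_0$. Therefore
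\[
\C[\overline{\M}_\lambda]=\bigcup_{d\geq1}\phi_0^{-d}\,D(d\Lambda)^*.
\]
The simple coroots of $\hat\g$ span the central extension of the Lie algebra of $S$. It follows that the dimension of the $K$-invariants in $\phi_0^{-d}D(d\Lambda)^*$ is the number of irreducible $\mathfrak l$-summands of $D(d\Lambda)$ whose highest weight agrees with $d\Lambda$ on every simple coroot. Note that such a summand has dimension one.

Consider an LS path of shape $d\Lambda$. Put $c_k=b_k-b_{k-1}$ and $z_k=\sum_{h\leq k}c_h\mu_h$. By \eqref{dictionary},
\[
(\eta_k-b_kd\Lambda\,|\,\alpha_i)=-dN\beta_i(z_k)\qquad(i\in I).
\]
For $j\in J$ this says that $(\eta_k|\alpha_j)=dN\alpha_j(z_k)$. So the path is $J$-dominant if and only if all $z_k$ are dominant. Moreover, $\eta_n$ agrees with $d\Lambda$ on every simple coroot if and only if $z_n=0$. If $z_1$ is dominant, so is $\mu_1$, and then $\mu_1\leq w_J\lambda$ is equivalent to $\mu_1\leq\lambda$ by (B3).

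By Proposition \ref{paths}, the invariants in $\phi_0^{-d}D(d\Lambda)^*$ are thus counted by the LS paths of shape $d\Lambda$ such that
\begin{equation}\label{count}
\mu_1\leq\lambda,\qquad z_1,\dots,z_n\text{ are dominant},\qquad z_n=0 .
\end{equation}
The path with $n=1$ and $\mu_1=0$ accounts for the constants. Any other such path gives a closed chain, after deleting $\mu_n$ if $\mu_n=0$.

Conversely, take a closed chain with $\mu_1\leq\lambda$. The conditions on $c_1,\dots,c_n$ are homogeneous linear equations and inequalities with rational coefficients. So we may choose the $c_k$ rational with sum $1$. Put $b_k=c_1+\dots+c_k$, and choose $d$ with all $db_k\in\mathbb Z$. Then \eqref{integral} holds for $d\Lambda$ and any saturated chains. We obtain a second LS path satisfying \eqref{count}, hence a nonconstant invariant.

The last assertion of the theorem holds because unstable points have nilpotent image.
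\end{proof}

\begin{example}
Let $G=\SL_2$ and $\sigma=1$. Then $\Omega=\mathbb Z\gamma$, ordered by $0<\gamma<-\gamma<2\gamma<-2\gamma<\cdots$. No closed chain starts at $\gamma$. The chain $2\gamma>-\gamma$ is closed, with $(c_1,c_2)=(\frac13,\frac23)$.
\end{example}

\section{The connection between Schubert cells and the nilpotent cone}

\subsection{The orthogonal case}

\begin{lemma}\label{key}
Let $\sigma$ be orthogonal. If $\mu_1>\dots>\mu_n>0$ is a closed chain, then $\mu_1\geq2\gamma_i$ for some $i\notin J$.
\end{lemma}

\begin{proof}
We have $n\geq2$ and $c_n\mu_n=-z_{n-1}$, so $\mu_n$ is antidominant. By (B2), the set
\[
\Sigma=\{\nu\in\Omega\mid\nu\leq\mu_n\}
\]
is stable under $W_J$. It therefore contains the nonzero dominant element $\mu^+=w_J\mu_n$.

By (B1), some simple root is negative on $\mu^+$. Its index lies outside $J$, and we write it as $i^*$. Applying (B2) to $0\leq\mu^+$ gives $\gamma_{i^*}\leq\mu^+$. Thus $\Sigma$ contains $\gamma_{i^*}$, and hence $w_J\gamma_{i^*}$. By \eqref{three}, this means that
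\[
-\gamma_i\leq\mu_n .
\]
We also have
\[
\beta_i(\mu_n)=-\beta_{i^*}(\mu^+)=\alpha_{i^*}(\mu^+)-1<0 .
\]
Since $\sum_kc_k\mu_k=0$, there is an index $k$ with $\beta_i(\mu_k)>0$. This number is an integer, so $\alpha_i(\mu_k)=1-\beta_i(\mu_k)\leq0$. Now apply (B2) to $-\gamma_i\leq\mu_n\leq\mu_k$. We get
\[
2\gamma_i=s_i(-\gamma_i)\leq\mu_k\leq\mu_1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{key} and Theorem \ref{general} give $(1)\Rightarrow(4)\Rightarrow(2)$. The closure of the $K$-orbit of a nilpotent element of $\p$ contains $0$ \cite{KR,Vi}. So $q$ vanishes on $\N$, and $(2)\Rightarrow(3)$. If (3) holds, then $q\circ\pi$ vanishes on $\overline{\M}_\lambda$. By Lemma \ref{notsmall}, $\overline{\M}_\lambda$ contains no $\overline{\M}_{2\gamma_i}$, which gives (1).
\end{proof}

\subsection{Automorphisms of higher order}

\begin{theorem}\label{typeA}
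Let $\sigma$ be an inner automorphism of $\SL_n$ of any finite order, with $\p\neq\N$. Then $\pi(\M_\lambda)\subset\N$ if and only if there is no closed chain with $\mu_1\leq\lambda$.
\end{theorem}

\begin{proof}
Suppose that $m_i\geq2$ for some $i$. Then every weight of $\p$ is a nontrivial nonnegative combination of the basis $(\beta_j)_{j\neq i}$, which forces $\p=\N$. Hence $m_i=1$ for all $i\notin J$.

Assume that $\pi(\M_\lambda)\subset\N$. By Theorem \ref{general}, we must show that every point of $\overline{\M}_\lambda$ is unstable. By density and $K$-equivariance, it suffices to treat the points \eqref{dense} for $\mu=\lambda$. They have the form
\[
g=\prod_k(1+a_kX_kt^{-1}),
\]
where each $X_k\in\p$ is a matrix of rank one and square zero. The scalars $a_k$ in this product can be varied without changing the $X_k$. So every linear combination of the $X_k$ is nilpotent.

Draw an arrow $k\to l$ whenever $X_kX_l\neq0$. Suppose that there is an oriented cycle, and choose a shortest one, $k_1\to\dots\to k_d\to k_1$. There are no other arrows between its vertices. Since the matrices have rank one,
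\[
\tr\bigl((X_{k_1}+\dots+X_{k_d})^d\bigr)=d\,\tr(X_{k_1}\cdots X_{k_d})\neq0,
\]
a contradiction. Hence the $X_k$ generate a nilpotent associative algebra $\mathcal A$.

The automorphism $\sigma$ is conjugation by a semisimple matrix $h$, and the subspaces $\mathcal A^j\C^n$ are $h$-stable. An $h$-stable splitting of this filtration defines a cocharacter of $\GL_n$ that commutes with $h$ and contracts every $X_k$ to $0$. Its $n$-th power, multiplied by a suitable central cocharacter, takes values in $K$. Thus $g$ is unstable.
\end{proof}

The following example shows that conditions (2) and (4) of Theorem \ref{main} are not equivalent for all $\sigma$, even when $\p\neq\N$.

\begin{example}\label{counter}
Let $G=\Sp_6$, with the nodes of $C_3^{(1)}$ numbered consecutively, and take $(m_0,m_1,m_2,m_3)=(0,1,0,1)$. Then $m=3$ and
\[
K=\SL_2\times\GL(E),\qquad \p=(\C^2\otimes E)\oplus S^2E^*,\qquad\dim E=2 .
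\]
The polynomial $\det(u)^2\det(b)$ in $(u,b)\in\p$ is invariant, so $\p\neq\N$. If $u$ has rank at most one, then $(u,b)$ is nilpotent: a cocharacter of $\SL_2$ contracts it to $(0,b)$, and the center of $\GL(E)$ contracts $(0,b)$ to $0$.

Put $\mu=s_3s_2s_1s_0s_1(0)$, and let $\lambda$ be its dominant $W_J$-conjugate. Write $tf_1=v\otimes e$. For the point \eqref{dense}, the first component of $\pi(g)$ is
\[
\bigl(a_3v+a_5\,y_0(a_4)v\bigr)\otimes y_2(a_2)e,
\]
which has rank at most one. Thus $\pi(\M_\lambda)\subset\N$.

On the other hand, the root $\alpha=s_2s_1\alpha_0=\delta-\alpha_3$ has degree $2$ in $t$, and $s_\alpha(0)=s_2s_1s_0s_1(0)$. The root subgroup of $-\alpha$ moves $e_0$ inside $Y_{s_\alpha(0)}$. By \eqref{step}, $Y_\mu$ contains the element
\[
\begin{pmatrix}1&0\\t^{-1}&1\end{pmatrix}\begin{pmatrix}1&t^{-2}\\0&1\end{pmatrix}
\]
of the loop group of a long root $\SL_2$. Its trace on $\C^6$ is $6+t^{-3}$. So the coefficient of $t^{-3}$ in the trace is a nonconstant invariant on $\overline{\M}_\lambda$.
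\end{example}

\subsection{Positive characteristic}

\begin{theorem}\label{charp}
Let $G$ be simply-connected and simple over an algebraically closed field $\mathrm k$ of characteristic $p>0$. Let $\sigma$ be an involution or a diagram automorphism, of order $m$ prime to $p$. Then conditions (1), (2) and (4) of Theorem \ref{main} are equivalent.
\end{theorem}

\begin{proof}
By \cite{St}, $\sigma$ stabilizes a Borel subgroup and a maximal torus in it. After conjugation, $\sigma=\Ad(h)\sigma_0$, where $\sigma_0$ is a diagram automorphism and $h$ is a $\sigma_0$-fixed element of the adjoint torus with $h^m=1$. So $G$, $\sigma$, $\epsilon$, $S$, $K$ and the Borel subgroup $B_K$ of $K$ lift to the ring $A$ of Witt vectors of $\mathrm k$. The two geometric fibers have the same ordered set $\Omega$. The Bruhat decomposition, the closure relations and \eqref{step} hold over $\mathrm k$, with $y_i$ parametrizing a root subgroup \cite[Section 8]{PR}.

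$(1)\Rightarrow(4)$. Dominant elements below a small element are small. So it suffices to show that every $g\in\M_\lambda(\mathrm k)$ is unstable. Write $ge_0=ue_\lambda$ with $u\in G(\mathrm k[[t]])^\sigma$. The $\sigma$-fixed subgroup of the Weil restriction of $G$ from $A[[t]]$ to $A[[t^m]]$ is smooth, because $m$ is invertible in $A$. Hence $u$ lifts to $\tilde u\in G(A[[t]])^\sigma$. The opposite cell is open in $\mathrm{Gr}_G$ and $A$ is local, so $\tilde ue_\lambda=\tilde ge_0$ for a unique $\tilde g\in G(A[t^{-1}])_0$. By uniqueness, $\tilde g$ is $\sigma$-fixed and lifts $g$.

Condition (4) is insensitive to extension of the ground field, so it holds for $\lambda$ over every algebraically closed field of characteristic zero. Hence there are a finite extension $F'$ of the fraction field of $A$, an element $c\in K(F')$ and a dominant $\nu\in X_*(S)$ such that
\[
c\,\tilde g\,c^{-1}\in U_\nu(F'[t^{-1}]).
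\]
Here $U_\nu\subset G$ is the closed subgroup scheme contracted by $\nu$. Let $A'$ be the valuation ring of $F'$. Since $K(F')=B_K(F')K(A')$ and $B_K$ normalizes $U_\nu$, we may take $c\in K(A')$. Then $c\tilde gc^{-1}\in U_\nu(A'[t^{-1}])$. Reducing modulo the maximal ideal shows that $g$ is unstable.

$(4)\Rightarrow(2)$ follows from the Hilbert--Mumford criterion, as before.

$(2)\Rightarrow(1)$. The point of Lemma \ref{notsmall} exists over $\mathrm k$, and we must show that $X+X'$ is not nilpotent. The roots of $G$ restricting to $\beta_i$ form one $\sigma_0$-orbit. If $\sigma_0=1$, or if $G$ has type $A_{2\ell}$, this orbit is a single root. In all cases it is conjugate under the Weyl group of $G$ to a set of pairwise nonadjacent simple roots. These roots define a Levi subgroup whose derived group is a product of copies of $\SL_2$, because $G$ is simply-connected. In each copy of $\mathfrak{sl}_2$, the component of $X+X'$ is an invertible antidiagonal matrix. So $X+X'$ is not nilpotent.
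\end{proof}

\section{Applications}\label{applications}

In this section the ground field is $\C$, and $\sigma$ is a diagram automorphism of order $2$ or $3$. We use Remark \ref{compare}, and the standard coordinates for the root system of $K$.

For involutions in types $A$ and $D$, the small weights are listed in \cite[Lemma 4.1]{HK}. In type $E_6$, both $K$ and $H$ have type $F_4$. In the basis of simple roots of $H$, the fundamental weights are
\[
\omega_1=[2,3,4,2],\quad\omega_2=[3,6,8,4],\quad\omega_3=[2,4,6,3],\quad\omega_4=[1,2,3,2].
\]
So the nonzero small weights are $\omega_4<\omega_1<\omega_3$. As cocharacters of $S$, they are $(2,0,0,0)$, $(2,2,0,0)$ and $(3,1,1,1)$. For triality, $K$ and $H$ have type $G_2$, and the nonzero small weights are the dominant roots $\omega_s<\omega_l$ of $H$. The long one is the cocharacter $3\theta^\vee$, where $\theta$ is the highest root of $K$. In both exceptional cases, the nonzero weights of $\g_{\pm1}$ are the short roots of $K$.

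\begin{proof}[Proof of Theorem \ref{finite}]
If $K$ has finitely many orbits on $\M_\lambda$, one of them is dense. Then $\C[\overline{\M}_\lambda]^K=\C$, and $\lambda$ is small by Theorem \ref{main}. For the converse, it suffices to prove finiteness on each cell $\Gr_\lambda$ with $\lambda\neq0$ small.

Write $\g_j(d)$ for the subspace of $\g_j$ on which the cocharacter $\lambda$ has weight $d$, and call $d$ the degree. Let $P\subset K$ be the parabolic subgroup with Lie algebra $\bigoplus_{d\leq0}\fk(d)$, and let $L$ be the centralizer of $\lambda$ in $K$. The point $e=t^\lambda e_0$ lies in $\Gr_\lambda$, since $w_J=-1$. Let $F$ be its orbit under the kernel of $G(\mathcal O)^\sigma\to K$. Then $F$ is a $P$-stable affine space, and $\Gr_\lambda=K\cdot F$.

The nilpotent Lie algebra
\[
V=\bigoplus_{0<n<d}\g_{-n}(d)\,t^n
\]
is complementary to the stabilizer of $e$ in $(t\g[[t]])^\sigma$. So $\exp(V)e$ is open in $F$. It is also closed, being an orbit of a unipotent group. This identifies $F$ with $V$, equivariantly for $L$. We must show that $P$ has finitely many orbits on $V$.

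The following table covers all but three cases. In it, $E$ is the sum of the positive weight spaces of $\lambda$ in the standard representation of $K$.
\[
\begin{array}{|c|c|c|}
\hline
\text{type and order}&\text{cocharacter }\lambda&V\\ \hline
(A_{2\ell},2)&(1^j0^{\ell-j})&S^2E\\
(A_{2\ell-1},2)&(1^{2j}0^{\ell-2j})&\wedge^2E\\
(D_{\ell+1},2)&(2^j0^{\ell-j})&E\oplus\wedge^2E\\
(E_6,2)&(2,0,0,0)&\C\\
(E_6,2)&(2,2,0,0)&\C^6\oplus\C\\
(D_4,3)&\omega_s&\C\\ \hline
\end{array}
\]
Here $L$ already has finitely many orbits. In the first three rows it acts through the full group $\GL(E)$. The orbit of $(x,\omega)\in E\oplus\wedge^2E$ is determined by the rank of $\omega$, and by whether $x$ is zero, nonzero in the image of $\omega$, or outside this image. In the last three rows $\lambda$ scales the summand $\C$, and $\Sp_6\subset L$ has two orbits on $\C^6$.

For the remaining cases we need the unipotent radical of $P$. Write an element of $V$ as $ut+vt^2+\cdots$. Let $\xi\in\fk$ have negative degree, and write $e^{\ad\xi}u=u'+r$, with $u'$ in degrees $\geq2$ and $r$ in degrees $\leq1$. Since $\exp(-rt)$ fixes $e$, the Baker--Campbell--Hausdorff formula shows that $\exp\xi$ sends $(u,v)$ to
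\begin{equation}\label{action}
\Bigl(u',\ \bigl(e^{\ad\xi}v-\tfrac12[u',r]\bigr)_{\geq3}\Bigr).
\end{equation}
The subscript denotes projection to degrees at least $3$. Note also that a nonzero vector $x\in\g_j$ of weight $a\neq0$ belongs to an $\mathfrak{sl}_2$-triple with semisimple element $a^\vee$. Hence
\begin{equation}\label{sl2}
(\ad x)^2\text{ is injective on every weight space of weight $b$ with }b(a^\vee)\leq-2 .
\end{equation}

\smallskip\noindent
\emph{Case $(D_4,3)$, $\lambda=3\theta^\vee$.} Here $L=\GL(E)$ with $\dim E=2$, and
\[
V=Et\oplus Et^2\oplus(\wedge^2E)t^3 .
\]
The weights $a,a'$ of $E$ are the short roots of degree $3$. Suppose that $u\neq0$. Using $L$, we may assume that $u$ has weight $a$. By \eqref{action}, an element $\xi\in\fk(-3)$ fixes $u$ and adds $\frac12(\ad u)^2\xi$ to $v$. The roots $-a$ and $a'-2a$ of $K$ have degree $-3$, and they take the values $-2$ and $-3$ on $a^\vee$. By \eqref{sl2}, we can make $v=0$. So every $P$-orbit meets $\{u=0\}\cup\{v=0\}$. Both subspaces are isomorphic to $E\oplus\wedge^2E$, which has finitely many $L$-orbits.

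\smallskip\noindent
\emph{Cases $(A_{2\ell-1},2)$, $\lambda=(21^{2j}0^{\ell-2j-1})$, and $(E_6,2)$, $\lambda=(3,1,1,1)$.} In both cases,
\[
V=\bigl(\p(2)\oplus\p(3)\bigr)t\oplus\bigl(\fk(3)\oplus\fk(4)\bigr)t^2 .
\]
Denote the components by $u_2,u_3,v_3,v_4$. In type $A_{2\ell-1}$, let $D,E,E_0\subset\C^{2\ell}$ be the subspaces of degrees $2,1,0$, so that $\dim D=1$ and $L=\GL(D)\times\GL(E)\times\Sp(E_0)$. In type $E_6$, the derived group of $L$ is $\SL_3\times\SL_2$. The summands are as follows.
\[
\begin{array}{|c|c|c|c|c|}
\hline
&\p(2)&\p(3)&\fk(3)&\fk(4)\\ \hline
A_{2\ell-1}&\wedge^2E\oplus(D\otimes E_0)&D\otimes E&D\otimes E&S^2D\\
E_6&(\C^3)^*&\C^2&\C^2&\C^3\\ \hline
\end{array}
\]

The subspace $\{u_3=0\}$ has finitely many $L$-orbits. In type $A_{2\ell-1}$, normalize $v_4$ by $\GL(D)$, and then use $\Sp(E_0)$ and $\GL(E)$. In type $E_6$, use $\lambda$ to make the pairing of $u_2$ and $v_4$ equal to $0$ or $1$. Then $\SL_3$ has finitely many orbits on the pairs $(u_2,v_4)$, and $\SL_2$ has two orbits on $v_3$.

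Now let $u_3\neq0$. Using $L$, we may assume that $u_3$ is a weight vector of a fixed weight $a$. By \eqref{action}, an element $\xi\in\fk(-1)$ fixes $u_3$ and adds $[\xi,u_3]$ to $u_2$. A vector $\xi\in\fk$ of weight $-a$ fixes $u_2$ and $u_3$, and adds $\frac12(\ad u_3)^2\xi$ to $v_3$. By the first operation we move $u_2$ into a chosen complement of $[\fk(-1),u_3]$. By the second operation and \eqref{sl2}, we then remove the component of weight $a$ from $v_3$.

In type $E_6$, we may take $a=\varepsilon_1$. The root $\frac12(-1,1,1,-1)$ has degree $-1$ and pairs negatively with $a$. So $[\fk(-1),u_3]$ is a nonzero $\SL_3$-submodule of $\p(2)$, and we have arranged that $u_2=0$. The vectors $u_3$ and $v_3$ lie on lines of linearly independent weights, and $S$ normalizes them. The group $\SL_3$ fixes them and has two orbits on $v_4$.

In type $A_{2\ell-1}$, write $E=E_1\oplus E'$ as an $S$-module, with $\dim E_1=1$ and $u_3\in D\otimes E_1$. The summand $\mathrm{Hom}(D,E)$ of $\fk(-1)$ shows that $[\fk(-1),u_3]\supset E_1\wedge E'$. So we can arrange that
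\[
u_2\in\wedge^2E'\oplus(D\otimes E_0),\qquad v_3\in D\otimes E'.
\]
Normalize $v_4$ by $\GL(D)$ and then $u_3$ by $\GL(E_1)$. The group $\GL(E')\times\Sp(E_0)$ has finitely many orbits on the remaining data.
\end{proof}

We now describe the images in the exceptional types. For $(E_6,2)$, the cone $\N$ consists of $0$ and two orbits $\mathbb O_{16}$ and $\mathbb O_{24}$, of the indicated dimensions \cite{Dj}. Their elements have types $2A_1$ and $2A_2$ in $\g$. For $(D_4,3)$, it consists of $0$ and the orbit $\mathbb O_6$ of nonzero isotropic vectors.

\begin{prop}
For the nonzero small weights, the orbits in $\pi(\M_\lambda)$ are as follows.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
&\multicolumn{3}{c|}{(E_6,2)}&\multicolumn{2}{c|}{(D_4,3)}\\ \hline
\lambda&\omega_4&\omega_1&\omega_3&\omega_s&\omega_l\\ \hline
\pi(\M_\lambda)&\mathbb O_{16}&0,\ \mathbb O_{16}&\mathbb O_{16},\ \mathbb O_{24}&\mathbb O_6&0,\ \mathbb O_6\\ \hline
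\end{array}
\]
\end{prop}

\begin{proof}
The columns $\omega_4$ and $\omega_s$ are the quasi-minuscule cases, for which see \cite[Appendix C]{HLR} and \cite[Section 8]{HR}.

Let $n\geq1$, and let $x_a\in\g_n$ be a nonzero vector of weight $a\neq0$. By the Bruhat decomposition of $\SL_2$, the point $\exp(x_at^{-n})$ lies in the cell labelled by the dominant conjugate of $na^\vee$. Taking $a$ long and $n=m$, we see that $0$ occurs for $\omega_1$ and $\omega_l$. These two images are not $\{0\}$, since their closures contain the quasi-minuscule image. The description of $V$ above gives $\dim\M_{\omega_1}=15+7<24$. This settles both columns.

It remains to treat $\omega_3$. Take $a=\varepsilon_1$ and $b=\varepsilon_2+\varepsilon_3$. The corresponding copies of $\SL_2$ commute. So $\exp(x_at^{-1})\exp(x_bt^{-2})$ lies in the cell of $a^\vee+2b^\vee=(2,2,2,0)$, which is conjugate to $(3,1,1,1)$. Thus $\mathbb O_{16}$ occurs.

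Next, $\sigma$ exchanges the factors of a standard subgroup $\SL_3\times\SL_3$ of $G$. This gives an embedding $\SL_3(\mathcal K)\subset G(\mathcal K)^\sigma$, under which coroots of $\SL_3$ become short roots of $H$. For $x\in\mathfrak{sl}_3$ regular nilpotent, $1+xt^{-1}$ lies in the cell of $t^{(2,-1,-1)}$. The squared length of this coweight is three times that of a coroot, so it becomes a conjugate of $\omega_3$. The image $(x,-x)$ has type $2A_2$. Thus $\mathbb O_{24}$ occurs.

Finally we exclude $0$. Let $\hat S$ be the product of $S$ with the loop rotation torus. Suppose that $g\neq1$ in $\overline{\M}_{\omega_3}$ is fixed by a subtorus of $\hat S$ of codimension one. Then the affine roots occurring in the formal series $\log g$ are proportional. They are not imaginary, since $T(\C[t^{-1}])=T$. As the real roots of $E_6^{(2)}$ form a reduced system, $g=\exp(x_at^{-n})$. By smallness,
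\begin{equation}\label{curves}
\text{either $a$ is short and $n=1$, or $a$ is long and $n=2$.}
\end{equation}

Put $Z=\pi^{-1}(0)\cap\overline{\M}_{\omega_3}$, and let $\psi:Z\to\fk$ be the coefficient of $t^{-2}$. By \eqref{curves}, the $\hat S$-stable cone $\psi^{-1}(0)$ contains no one-dimensional $\hat S$-orbit. By Borel's fixed point theorem, it is a point. Hence the homogeneous map $\psi$ is finite. Its image is closed, and consists of nilpotent elements by Theorem \ref{main}(4).

The fiber of $\psi$ over a root vector $x_a$ is finite, so it is fixed pointwise by a subtorus of $\hat S$ of codimension one. By \eqref{curves}, it is empty if $a$ is short, and equals $\{\exp(x_at^{-2})\}$ if $a$ is long. In type $F_4$, every nilpotent orbit other than $0$ and the long root orbit has a short root vector in its closure \cite[Section 13.4]{Ca}. Therefore $Z\subset\M_0\cup\M_{\omega_1}$, and $0\notin\pi(\M_{\omega_3})$.
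\end{proof}

\end{document}
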